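# From positive mass to Harnack: a short proof of the Felli–Ould Ahmedou compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a compact locally conformally flat manifold of positive type with umbilic boundary, not conformally equivalent to the ball. Felli and Ould Ahmedou proved that the scalar-flat conformal metrics with a given positive constant boundary mean curvature form a compact set of total degree $-1$. We give a direct proof that uses no blow-up analysis, Liouville theorem or Pohozaev identity. A moving-spheres comparison in one coordinate chart turns positivity of the mass into a global Harnack inequality. This inequality is uniform in the exponent $q\in[0,\frac n{n-2}]$, which reduces the degree computation to one dimension.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, compact, connected, locally conformally flat manifold of dimension $n\ge3$ with nonempty umbilic boundary. Put
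$$
L_g=\Delta_g-\frac{n-2}{4(n-1)}R_g,\qquad B_g=\partial_\nu+\frac{n-2}{2}h_g,\qquad q_*=\frac n{n-2},\qquad k=\frac{n-2}2 .
$$
Here $R_g$ is the scalar curvature, $h_g$ the mean curvature and $\nu$ the outer normal. We assume that $M$ is of *positive type*: the first eigenvalue of $-L_g$ with boundary condition $B_g\varphi=0$ is positive. We study $C^2(M)$ solutions of
$$
u>0,\qquad L_gu=0\ \text{ in }M,\qquad B_gu=(n-2)u^q\ \text{ on }\partial M. \tag{$P_q$}
$$

Let $T\eta$ be the solution of $L_gw=0$, $B_gw=\eta$. Fix $0<\alpha<1$ and set
$$
\Omega_\Lambda=\{u\in C^{2,\alpha}(M):\ \|u\|_{C^{2,\alpha}}<\Lambda,\ \min_M u>1/\Lambda\}.
$$

**Theorem A** (Felli–Ould Ahmedou). *Problem $(P_{q_*})$ has a solution. If $(M,g)$ is not conformally equivalent to the Euclidean ball, then:*

1. *For every $\delta>0$ there is $C=C(M,g,\alpha,\delta)$ such that all solutions of $(P_q)$ with $1+\delta\le q\le q_*$ satisfy*
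$$
1/C\le u\le C,\qquad \|u\|_{C^{2,\alpha}(M)}\le C.
$$
2. *For $1<q\le q_*$ and all large $\Lambda$, the Leray–Schauder degree of $u\mapsto u-(n-2)T(u^q)$ on $\Omega_\Lambda$ with respect to $0$ is $-1$.*

This contains the main results of [5], namely Theorems 1.4 and 1.5 of its arXiv version. (The separate result there on manifolds of negative type is not our subject.) We deduce Theorem A from the following estimate.

**Theorem B.** *Suppose that $(M,g)$ is not conformally equivalent to the ball. There is $C=C(M,g)$ such that, for all $0\le q\le q_*$ and $\kappa>0$, every positive $C^2(M)$ solution of*
$$
L_gu=0\ \text{ in }M,\qquad B_gu=\kappa u^q\ \text{ on }\partial M \tag{1}
$$
*satisfies $\max_Mu\le C\min_Mu$.*

### Previous work

Existence is due to Escobar [3]. Compactness and the degree formula were proved in [5], following Schoen's blow-up scheme as adapted by Han and Li [8]. That proof has the following stages:

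- classify the blow-up limits by Liouville theorems, and select the bubbles;
- prove sharp estimates near isolated simple blow-up points;
- use a Pohozaev identity to show that isolated blow-up points are simple and that bubbles do not accumulate;
- use the identity again to contradict the positive mass theorem.

This is the only proof of Theorem A in all dimensions that I know of.

Compactness without conformal flatness was later proved under various hypotheses in [1, 2, 6, 9]. Most recently, Gong, Kim, Musso and Wei [7] proved it for $(P_{q_*})$ when $n\le14$, and when $n\le21$ if the boundary is umbilic. They also showed that these ranges are sharp. These compactness proofs refine the same blow-up scheme.

A second method is known for related equations on locally conformally flat manifolds. It lifts the solution to a domain in the sphere by the Schoen–Yau developing map theorem, and applies moving planes or spheres globally there. See Schoen [14] and Li–Li [10] for closed manifolds. Li and Nguyen [11] treat umbilic boundary, for conformally invariant equations with positive interior curvature, after proving a structure theorem for a covering of $M$.

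### What is new

The contribution is the proof. Apart from standard linear elliptic theory and the basic properties of the degree, it quotes only the positive mass theorem, in the same form as [5]. It needs none of the stages listed above and no analysis on a covering space. All exponents are treated at once.

The main new point is how the mass enters. Spheres can be moved up to a radius determined by the size of the solution at unit distance from its maximum. Positive mass makes that size exceed the nearby boundary flux by a definite factor. If the radius were small, integrating the moving-spheres inequality would show that the flux is too small to produce the maximum value. The second simplification is to deform the exponent to $0$, where the fixed point map has rank one, so that no linearization is needed.

Several ingredients are borrowed. Moving spheres for this boundary condition go back to Li–Zhu [13], and their local use for Harnack-type inequalities appears in Li–Zhang [12]. Varying the centre to get pointwise control appears in [10]. Deforming the exponent with a nonlocal normalizing factor comes from [14, 8].

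## 2. Linear preliminaries

Write $B_s^+=\{x\in\mathbb R^n:|x|\le s,\ x_n\ge0\}$ and $D_s=B_s^+\cap\{x_n=0\}$.

**The operator $T$.** A conformal change by the first eigenfunction gives a metric with $R>0$ and $h=0$. By conformal covariance and linear theory, the problem $L_gw=\xi$, $B_gw=\eta$ is therefore uniquely solvable, with Schauder estimates. In particular, $T:C^{1,\alpha}(\partial M)\to C^{2,\alpha}(M)$ is bounded. By the maximum principle, $T$ preserves order and
$$
\psi:=T1>0\quad\text{on }M.
$$

**Flat charts.** An umbilic hypersurface of $\mathbb R^n$ is locally a sphere or a hyperplane, so a Möbius map flattens it. Hence each boundary point is the origin of a *flat chart*, in which
$$
M=\{x_n\ge0\},\qquad g=f^{4/(n-2)}|dx|^2,\qquad f>0.
$$
We identify points with their coordinates. The boundary measure is $d\sigma=f^{q_*+1}dy$. If $u$ solves (1), then $v=fu$ satisfies
$$
\Delta v=0,\qquad -\partial_nv=f^{q_*}B_gu=\kappa f^{q_*-q}v^q\quad\text{on }\{x_n=0\}. \tag{2}
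$$

**The Green function.** With $c_n=2/((n-2)|S^{n-1}|)$, we have
$$
T\eta(x)=c_n\int_{\partial M}G(x,y)\eta(y)\,d\sigma(y). \tag{3}
$$
The Green function $G$ is positive and continuous on $M\times\partial M$ off the diagonal. In a flat chart,
$$
f(x)f(y)G(x,y)=|x-y|^{2-n}+H(x,y),\qquad H\text{ continuous}. \tag{4}
$$
Indeed, $G(\cdot,y)$ is obtained by cutting off $|x-y|^{2-n}/(f(x)f(y))$ and correcting the error by a linear problem whose data are smooth in $(x,y)$. Since $G\to+\infty$ at the diagonal, we have $\inf G>0$.

**Positive mass theorem** (Schoen–Yau [15, 16]; Escobar [4] for manifolds with boundary). *Under our standing assumptions, if $(M,g)$ is not conformally equivalent to the ball, then $H(0,0)>0$ in every flat chart.*

This is the theorem for closed locally conformally flat manifolds, applied to the double of $M$.

## 3. Moving spheres

For $0<\mu<1$, put
$$
x^\mu=\frac{\mu^2x}{|x|^2},\qquad v_\mu(x)=\Big(\frac{\mu}{|x|}\Big)^{n-2}v(x^\mu),\qquad A_\mu=\{x\in B_1^+:|x|\ge\mu\}.
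$$
The Kelvin transform $v_\mu$ is harmonic when $v$ is, and
$$
\partial_nv_\mu(y)=(\mu/|y|)^n\,(\partial_nv)(y^\mu)\qquad\text{when }y_n=0. \tag{5}
$$

**Lemma.** *Let $v\in C^2(B_1^+)$ be positive and harmonic, with $-\partial_nv=\kappa f^{q_*-q}v^q$ on $D_1$. Here $\kappa>0$, $0\le q\le q_*$, and $f>0$ satisfies $|\nabla\log f|\le\frac12$. Suppose that $0<\lambda<1$ and*
$$
\lambda^{n-2}\max_{B^+_{\lambda^2}}v\le\min_{B_1^+}v. \tag{6}
$$
*Then, for $0<\mu\le\lambda$,*
$$
v_\mu\le v\ \text{ on }A_\mu,\qquad -\partial_nv_\mu\le-\partial_nv\ \text{ on }A_\mu\cap D_1. \tag{7}
$$

*Proof.* For each $\mu$, the first inequality in (7) implies the second. Indeed, (5) gives $-\partial_nv_\mu=\kappa (f_\mu)^{q_*-q}(v_\mu)^q$. Both exponents are nonnegative. Also $f_\mu\le f$ on $A_\mu\cap D_1$, because $k\ge\frac12$ makes $|y|^kf(y)$ nondecreasing along rays in $D_1$.

For a unit vector $\omega$ with $\omega_n\ge0$, let $F(t,\omega)=t\,v(t\omega)^{1/k}$. Define
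$$
Q(s,t,\omega)=\frac{F(t,\omega)-F(s,\omega)}{t-s}\qquad(0\le s\le t\le1),
$$
with $Q=\partial_tF$ when $s=t$. The function $Q$ is continuous on a compact set and positive where $s=0$. If $st=\mu^2$, $s<t$ and $x=t\omega$, then
$$
Q(s,t,\omega)=\frac{v(x)^{1/k}-v_\mu(x)^{1/k}}{1-\mu^2/|x|^2}. \tag{8}
$$
By continuity, it therefore suffices to show that $Q>0$ whenever $st<\lambda^2$.

Suppose not, and let $\mu^2\in(0,\lambda^2)$ be the least value of $st$ on the compact set $\{Q\le0\}$. By continuity, $Q\ge0$ where $st=\mu^2$. Hence both inequalities (7) hold for this $\mu$.

The harmonic function $w=v-v_\mu$ on $A_\mu$ thus has $-\partial_nw\ge0$ on the flat boundary. It vanishes on $|x|=\mu$. By (6) and $\mu<\lambda$, it is at least some $\varepsilon>0$ on $|x|=1$. The function $1-(\mu/|x|)^{n-2}$ is harmonic, with zero normal derivative on the flat boundary. The maximum principle, with Hopf's lemma on the open flat boundary, gives
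$$
w\ \ge\ \varepsilon\big(1-(\mu/|x|)^{n-2}\big)\ \ge\ \frac\varepsilon2\big(1-\mu^2/|x|^2\big)\quad\text{on }A_\mu .
$$
On $A_\mu$, the functions $v$ and $v_\mu$ take values in a compact subset of $(0,\infty)$. So $v^{1/k}-v_\mu^{1/k}\ge cw$ for some $c>0$. By (8), $Q\ge c\varepsilon/2$ wherever $st=\mu^2$, including $s=t=\mu$ by continuity. This contradicts the choice of $\mu$. ∎

## 4. Proof of Theorem B

In this section, $C$ denotes positive constants depending only on $(M,g)$.

**Choice of charts.** Dilating a flat chart replaces $f$ by $\epsilon^kf(\epsilon x)$ and $H$ by $\epsilon^{n-2}H(\epsilon x,\epsilon y)$. By the positive mass theorem, for small $\epsilon$ the dilated chart contains $B_3^+$ and has $H>0$ there. The gradients of $\log f$ and $\log\psi$ are then also small.

Cover $\partial M$ by finitely many of the resulting discs $D_1$, and translate these charts by vectors in $D_1$. We obtain $a=a(M,g)>0$ such that every boundary point is the origin of a flat chart satisfying
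$$
a\le H\le C,\qquad 1/C\le f\le C,\qquad |\nabla\log f|\le\tfrac12,\qquad|\nabla\log\psi|\le\tfrac12 \tag{9}
$$
for $x\in B_2^+$ and $y\in D_2$. Since $a>0$, we can fix $r=r(M,g)\in(0,\frac12)$ so small that
$$
\theta:=\frac{e^{2r}}{(1+2r)^{2-n}+a}<1. \tag{10}
$$

**Normalization.** Let $u>0$ solve (1). Since $\operatorname{div}_g(\psi^2\nabla(u/\psi))=0$, the function $u/\psi$ attains its maximum at a boundary point. Use the chart (9) centred at that point, and put $v=fu$.

Multiplying $u$ by a constant only changes $\kappa$, so we may assume that $v(0)=1$. Writing $v=f\psi\cdot(u/\psi)$, we get from (9)
$$
v(x)\le e^{|x|}\ \text{ on }B_2^+,\qquad \max_Mu\le C. \tag{11}
$$
It remains to bound $\min_Mu$ from below. Set
$$
\rho=-c_n\partial_nv>0\ \text{ on }D_2,\qquad m=\int_{\partial M}B_gu\,d\sigma,\qquad b=\min_{B^+_{1+r}}v .
$$
By (2)–(4), for $x\in B_2^+$,
$$
v(x)=\int_{D_r}\big(|x-y|^{2-n}+H(x,y)\big)\rho(y)\,dy+c_nf(x)\int_{\partial M\setminus D_r}G(x,y)\,B_gu\,d\sigma. \tag{12}
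$$
All terms here are positive.

We have $\inf G>0$. Also $G(e_n,\cdot)\le C$, because the point $e_n=(0,\dots,0,1)$ is at distance at least $1/C$ from $\partial M$. So (3) gives
$$
m\le C\min_Mu,\qquad \min_Mu\le Cb,\qquad b\le v(e_n)\le Cm. \tag{13}
$$
Thus $m$, $b$ and $\min_Mu$ are comparable. Since $H\le C$ and $G(0,\cdot)\le C$ outside $D_r$, formula (12) at $x=0$ now yields
$$
\int_{D_r}|y|^{2-n}\rho\,dy\ \le\ 1\ \le\ \int_{D_r}|y|^{2-n}\rho\,dy+Cb. \tag{14}
$$

Define $\lambda>0$ by
$$
\lambda^{n-2}=e^{-2r}b .
$$
By (13), it suffices to prove $\lambda\ge1/C$. We may therefore assume that $\lambda\le r$. For every $z\in D_r$, (11) gives
$$
\lambda^{n-2}\max_{z+B^+_{\lambda^2}}v\ \le\ \lambda^{n-2}e^{2r}\ =\ b\ \le\ \min_{z+B_1^+}v .
$$
So the Lemma applies to $v(z+\cdot)$ for every $z\in D_r$. We use it to estimate the integral in (14), which we split at $|y|=\lambda^2/r$.

**Step 1: the inner disc contributes at most $C\lambda$.** Let $0\ne y\in D_{\lambda/2}$. Apply the first inequality in (7) to $v(-y+\cdot)$, with $\mu=\sqrt2\,|y|$, at the point $x=2y$. Since $x^\mu=y$, it reads
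$$
v(y)\ge2^{-k}v(0)=2^{-k}.
$$
By (2), $\rho\ge\kappa/C$ on $D_{\lambda/2}$. Now $\int_{D_s}|y|^{2-n}dy=|S^{n-2}|\,s$, so the left inequality in (14) gives $\kappa\lambda\le C$. On the other hand, $\rho\le C\kappa$ on $D_r$ by (2) and (11). Hence
$$
\int_{D_{\lambda^2/r}}|y|^{2-n}\rho\,dy\ \le\ C\kappa\lambda^2\ \le\ C\lambda. \tag{15}
$$

**Step 2: the annulus is controlled by the flux.** Take $z=0$ and $\mu=\lambda$. By (5) and (7),
$$
(\lambda/|y|)^n\rho(y^\lambda)\le\rho(y)\qquad\text{for }\lambda\le|y|\le r.
$$
The substitution $y\mapsto y^\lambda$ in $\mathbb R^{n-1}$ has Jacobian $(\lambda/|y|)^{2n-2}$, and
$$
|y^\lambda|^{2-n}-\lambda^{2-n}=(|y|/\lambda)^{n-2}\big(\lambda^{2-n}-|y|^{2-n}\big).
$$
Therefore
$$
\begin{aligned}
\int_{D_\lambda\setminus D_{\lambda^2/r}}\big(|y|^{2-n}-\lambda^{2-n}\big)\rho\,dy
&=\int_{D_r\setminus D_\lambda}\big(\lambda^{2-n}-|y|^{2-n}\big)\Big(\frac\lambda{|y|}\Big)^n\rho(y^\lambda)\,dy\\
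&\le\int_{D_r\setminus D_\lambda}\big(\lambda^{2-n}-|y|^{2-n}\big)\rho\,dy .
\end{aligned}
$$
Rearranging gives
$$
\int_{D_r\setminus D_{\lambda^2/r}}|y|^{2-n}\rho\,dy\ \le\ \lambda^{2-n}\int_{D_r}\rho\,dy. \tag{16}
$$

**Step 3: positive mass bounds the flux.** Evaluate (12) at a point $x\in B^+_{1+r}$ where $v(x)=b$. For $y\in D_r$ we have $|x-y|\le1+2r$ and $H(x,y)\ge a$. Thus
$$
e^{2r}\lambda^{n-2}=b\ \ge\ \big((1+2r)^{2-n}+a\big)\int_{D_r}\rho\,dy .
$$
By (10), the right side of (16) is at most $\theta$.

Inserting this and (15) into (14), and using $b=e^{2r}\lambda^{n-2}\le C\lambda$, we obtain
$$
1\le\theta+C\lambda .
$$
So $\lambda\ge(1-\theta)/C$, as required. ∎

## 5. Proof of Theorem A

If $(M,g)$ is conformally equivalent to the ball, a constant multiple of the conformal factor solves $(P_{q_*})$. Assume from now on that it is not.

**Estimates.** Let $u>0$ solve (1) with $0\le q\le q_*$. Then $u=\kappa T(u^q)$, so $u\in C^{2,\alpha}(M)$ and
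$$
\kappa(\min u)^q\,\psi\ \le\ u\ \le\ \kappa(\max u)^q\,\psi .
$$
Theorem B gives
$$
1/C\le\kappa u^{q-1}\le C\quad\text{on }M,\qquad C=C(M,g). \tag{17}
$$
For $\kappa=n-2$ and $q\ge1+\delta$, this bounds $u$ and $1/u$.

Next, upper bounds for $u$, $1/u$ and $\kappa$ imply a bound for $N=\|u\|_{C^{2,\alpha}}$, uniformly in $q\in[0,q_*]$. Indeed, the Schauder estimate, the chain rule and interpolation with the bounded $C^0$ norm give
$$
N\le C\|u^q\|_{C^{1,\alpha}}\le C\big(1+\|u\|_{C^{1,\alpha}}+\|u\|_{C^1}^{1+\alpha}\big)\le C\big(1+N^{\frac{1+\alpha}{2+\alpha}}\big), \tag{18}
$$
where $C$ now also depends on those bounds and on $\alpha$. This proves part 1.

**Degree.** Fix $q\in(1,q_*]$ and a point $p\in M$. Define
$$
\Phi_t(u)=(n-2)\,u(p)^{q-t}\,T(u^t),\qquad 0\le t\le q .
$$
The closure of $\Omega_\Lambda$ in $C^2(M)$ is compact and consists of positive functions. The map $(t,u)\mapsto\Phi_t(u)\in C^{2,\alpha}(M)$ is continuous for the $C^2$ topology on $u$. Hence $\Phi_t$ is a compact homotopy on $\overline{\Omega_\Lambda}$.

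A positive fixed point of $\Phi_t$ solves (1) with exponent $t$ and $\kappa=(n-2)u(p)^{q-t}$. Evaluating (17) at $p$ gives
$$
1/C\le (n-2)\,u(p)^{q-1}\le C .
$$
Since $q>1$ is fixed, this bounds $u(p)$, $1/u(p)$ and $\kappa$ independently of $t$. Theorem B and (18) then bound $1/u$ and $\|u\|_{C^{2,\alpha}}$. So for large $\Lambda$ all positive fixed points lie in $\Omega_\Lambda$, and
$$
\deg(I-\Phi_q,\Omega_\Lambda,0)=\deg(I-\Phi_0,\Omega_\Lambda,0).
$$

The map $\Phi_0(u)=(n-2)u(p)^q\psi$ takes values in the line $\mathbb R\psi$. By the reduction property of the Leray–Schauder degree, the right side is the Brouwer degree of
$$
s\longmapsto s-(n-2)\psi(p)^q s^q\qquad\text{on the interval}\qquad \frac1{\Lambda\min\psi}<s<\frac{\Lambda}{\|\psi\|_{C^{2,\alpha}}}.
$$
For large $\Lambda$, this function is positive at the left endpoint and negative at the right endpoint. Its degree is therefore $-1$.

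Since $\Phi_q(u)=(n-2)T(u^q)$, this proves part 2. The degree is nonzero, so $(P_q)$ has a solution, in particular for $q=q_*$. ∎
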